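\documentclass[10pt,journal]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[noadjust]{cite}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem*{definition}{Definition}
\newtheorem*{remark}{Remark}

\begin{document}
\title{A Short Proof of the Optimality of Rate Balancing\\ in Laplacian and Gaussian Noise}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study how a budget of bits should be shared among a fixed number of sensors that help a fusion center decide between two hypotheses. Tarighati and Jald\'en showed that the most even sharing maximizes the Bhattacharyya distance at the fusion center, provided that each cell of an optimal quantizer can be split so as to retain half of its conditional distance. They verified this hypothesis for Laplacian noise, by a case analysis with Taylor remainder estimates, and conjectured it for Gaussian noise. We give a short and self-contained proof of these results. The general theorem follows from the monotonicity of one sequence of ratios, and its hypothesis is reduced to an inequality between three hazard rates. In Laplacian noise this inequality follows from a single identity. In Gaussian noise it follows from a symmetrization, which settles the conjecture.
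\end{abstract}

\section{Introduction}\label{sec:intro}
In decentralized detection, each sensor of a network compresses its measurement to a few bits, and a fusion center (FC) combines these bits into a decision \cite{Varsh96}. If the sensors share a channel that carries $R$ bits in total, the designer must also decide how many bits each sensor receives. Chamberland and Veeravalli \cite{Cham03} answered this question for an unlimited supply of sensors: if one bit can retain half of the Chernoff information of an observation, then it is best to use $R$ sensors of one bit each.

Tarighati and Jald\'en \cite{Alla15,TJ} took up the case of a prescribed number $N$ of sensors. In \cite{TJ} they measure performance by the Bhattacharyya distance, a classical criterion in quantizer design \cite{Kai67,Poor77}. Their main result \cite[Theorems 2 and 3]{TJ} is that \emph{rate balancing}, in which the rates differ by at most one bit, is optimal whenever the cells of optimal quantizers satisfy a splitting condition. Most of the work lies in verifying this condition. For Laplacian noise they first locate the optimal thresholds and then treat bounded cells, half-lines and the whole line separately. The half-lines require two Taylor expansions with third order remainders and a bound by a polynomial of degree six \cite[Appendix C]{TJ}. For Gaussian noise they leave the condition as a conjecture, supported by numerical evidence. We know of no other proof of their results, and of no earlier proof of the conjecture.

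We shorten this argument in two places. First, we write the splitting condition without conditional distributions. The general theorem then takes two displayed inequalities, with no auxiliary lemmas on concave sequences and no iterated exchange of sensors. Second, and this is the larger saving, we show that the condition can be checked on each side of the split separately, in a form that contains no square roots of probabilities. One calculation then covers all Laplacian cells, and a second covers all Gaussian cells.

Several ideas are borrowed. Splitting every cell of an optimal quantizer is the idea of \cite{TJ}, and our sum over the cells is a linearized form of the Cauchy--Schwarz step used there. The threshold at which we split is the one that \cite{TJ} proposed for Gaussian noise. Bounding a concave objective by a supporting line is standard in resource allocation \cite{Fox66}. The optimality of threshold quantizers is due to Tsitsiklis \cite{Tsi93}, and we reprove it by the nearest neighbor argument of \cite{Chou91,Bur92}. Finally, the inequality needed in the Gaussian case expresses the convexity of the reciprocal of a Laplace transform. This convexity was shown by Sampford \cite{Sam53} for Gaussian tails, and by Klartag and Lehec \cite[Corollary 1.2]{KL} for log-concave measures on a half-line. We prove what we need directly, so no cited result is used as a step in a proof.

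Section \ref{sec:prob} sets up the problem. Section \ref{sec:res} proves the general theorem and the one-sided test for its hypothesis, and Section \ref{sec:ex} applies the test to the two noise models. Sections \ref{sec:disc} and \ref{sec:conc} contain some consequences and closing remarks.

\section{Problem Statement}\label{sec:prob}
Under hypothesis $h\in\{0,1\}$, the $N$ sensors make independent observations with a common density $f_h$. Until Lemma \ref{lem:mono}, and in Theorem \ref{th:main}, the observation space $\mathcal X$ and the dominating measure $dx$ are arbitrary. Let $g\triangleq\sqrt{f_0f_1}$ and, for measurable $A\subseteq\mathcal X$, let
\begin{gather*}
P_h(A)\triangleq\int_A f_h\,dx\,,\qquad \nu(A)\triangleq\int_A g\,dx\,,\\
b(A)\triangleq\sqrt{P_0(A)P_1(A)}\,.
\end{gather*}
The Cauchy--Schwarz inequality gives $\nu(A)\le b(A)$.

A quantizer of rate $r\in\mathbb N\triangleq\{0,1,\ldots\}$ is a partition of $\mathcal X$ into $2^r$ measurable cells $A_i$, some of which may be empty. Its Bhattacharyya coefficient is $\sum_i b(A_i)$, and its Bhattacharyya distance is the negative logarithm of this sum. Let $b_r$ be the infimum of the coefficient over all quantizers of rate $r$, and call a quantizer \emph{optimal} if it attains $b_r$. With $b_\infty\triangleq\nu(\mathcal X)$ we have
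\[
1=b_0\ge b_1\ge b_2\ge\cdots\ge b_\infty\,.
\]
We assume\footnote{If $b_\infty=0$, one bit identifies the hypothesis with certainty and the problem is trivial.} that $b_\infty>0$, and write $\mathcal B_r^\star\triangleq-\log b_r$ and $\mathcal B_\infty\triangleq-\log b_\infty$.

Sensor $n$ uses a quantizer of rate $r_n$ and reports the cell that contains its observation. The reports are independent under each hypothesis, so the coefficient of their joint distribution factors into the coefficients of the $N$ quantizers. Maximizing the Bhattacharyya distance at the FC over all rates and all quantizers therefore amounts to
\begin{equation}\label{eq:problem}
\text{minimizing}\quad\prod_{n=1}^N b_{r_n}\quad\text{subject to}\quad\sum_{n=1}^N r_n\le R\,,
\end{equation}
where $R\in\mathbb N$. An allocation is \emph{balanced} if $\sum_n r_n=R$ and no two rates differ by more than one.

For the examples we need the familiar fact that thresholds suffice.

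\begin{lemma}\label{lem:mono}
If $f_0$ and $f_1$ are positive Lebesgue densities on $\mathbb R$ and $f_1/f_0$ is monotone, then at every rate there is an optimal quantizer whose cells are intervals.
\end{lemma}
\begin{proof}
See Appendix \ref{app:mono}.
\end{proof}

\section{Main Results}\label{sec:res}
We first restate the hypothesis of \cite[Theorem 3]{TJ}.

\begin{definition}
A cell $I$ is \emph{splittable} if it has a partition into measurable sets $I'$ and $I''$ such that
\begin{equation}\label{eq:split}
\big[b(I')+b(I'')\big]^2\le b(I)\,\nu(I)\,.
\end{equation}
\end{definition}

Conditioned on $I$, the one bit quantizer $\{I',I''\}$ has coefficient $[b(I')+b(I'')]/b(I)$, and the unquantized observation has coefficient $\nu(I)/b(I)$. The condition in \cite{TJ} requires the square of the first number to be at most the second, for an interval $I$ cut at a threshold. Multiplying by $b(I)^2$ gives exactly \eqref{eq:split}. Cells with $b(I)=0$ are trivially splittable. The following theorem therefore contains the main result of \cite{TJ}.

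\begin{theorem}[Tarighati and Jald\'en]\label{th:main}
Suppose that for every $r\in\mathbb N$ some optimal quantizer of rate $r$ has only splittable cells. Then $\mathcal B^\star_r$ is concave in $r$, that is, $\mathcal B^\star_r+\mathcal B^\star_{r+2}\le2\mathcal B^\star_{r+1}$ for all $r$. Moreover, for all $N$ and $R$, every balanced allocation solves \eqref{eq:problem}.
\end{theorem}

\begin{proof}
Let $\rho_r\triangleq b_{r+1}/b_r\in(0,1]$. By \eqref{eq:split} and the inequality of arithmetic and geometric means, each cell $I$ of the given rate $r$ quantizer satisfies $2[b(I')+b(I'')]\le\rho_r b(I)+\nu(I)/\rho_r$. The sets $I'$ and $I''$ together form a quantizer of rate $r+1$, so summing over the cells gives
\begin{equation}\label{eq:sum}
2b_{r+1}\le b_{r+1}+b_\infty/\rho_r\,.
\end{equation}
Hence $\rho_r\le b_\infty/b_{r+1}\le\rho_{r+1}$, which is the asserted concavity.

Let $k\triangleq\lfloor R/N\rfloor$. Since the ratios are nondecreasing, $b_r\ge b_k\rho_k^{\,r-k}$ for all $r$, with equality for $r\in\{k,k+1\}$. As $\rho_k\le1$, every feasible allocation satisfies
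\[
\prod_{n=1}^N b_{r_n}\ge b_k^N\rho_k^{\,\sum_n r_n-Nk}\ge b_k^N\rho_k^{\,R-Nk}\,,
\]
and a balanced allocation gives equality throughout.
\end{proof}

\begin{remark}
The second paragraph uses only the monotonicity of $\rho_r$. It thus shows that concavity alone makes rate balancing optimal, which is \cite[Theorem 2]{TJ}.
\end{remark}

Condition \eqref{eq:split} is awkward to verify because it couples the two parts of $I$ through a sum of square roots. A suitable threshold removes this coupling. Let $f_0$ and $f_1$ be positive continuous densities on $\mathbb R$, and let $I$ be an interval of positive, possibly infinite, length. The continuous function $P_0(I)f_1-P_1(I)f_0$ integrates to zero over $I$. It therefore vanishes at an interior point $\eta$, where
\begin{equation}\label{eq:eta}
\frac{f_1(\eta)}{f_0(\eta)}=\frac{P_1(I)}{P_0(I)}\,.
\end{equation}

\begin{lemma}\label{lem:test}
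Let $I'$ and $I''$ be the parts of $I$ to the left and to the right of such a point $\eta$. Then \eqref{eq:split} holds if both $J=I'$ and $J=I''$ satisfy
\begin{equation}\label{eq:hazard}
\frac{f_0(\eta)}{P_0(J)}+\frac{f_1(\eta)}{P_1(J)}\ge\frac{2g(\eta)}{\nu(J)}\,.
\end{equation}
\end{lemma}

\begin{proof}
Put $s\triangleq\sqrt{f_1(\eta)/f_0(\eta)}$ and consider the measure $a\triangleq\frac12(sP_0+P_1/s)$. By \eqref{eq:eta} we have $a(I)=b(I)$. Multiplying \eqref{eq:hazard} by $b(J)^2\nu(J)/(2g(\eta))$ gives $b(J)^2\le a(J)\nu(J)$. The Cauchy--Schwarz inequality now yields
\begin{align*}
\big[b(I')+b(I'')\big]^2&\le\big[a(I')+a(I'')\big]\big[\nu(I')+\nu(I'')\big]\\
&=b(I)\,\nu(I)\,.\qedhere
\end{align*}
\end{proof}

The three fractions in \eqref{eq:hazard} are hazard rates at the endpoint $\eta$ of densities truncated to $J$. In words, the hazard rate of the geometric mean $g$ should not exceed the average of the hazard rates of $f_0$ and $f_1$. The cell $I$ no longer appears.

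\section{Examples}\label{sec:ex}
We now consider a known signal in additive noise. After an affine change of the observation, the signal equals $-m$ under hypothesis $0$ and $m>0$ under hypothesis $1$, and the noise has unit scale. In both models below, the reflection $x\mapsto-x$ interchanges $f_0$ and $f_1$, and \eqref{eq:hazard} is symmetric in these two densities. It is therefore enough to check \eqref{eq:hazard} on right parts $J=(\eta,c)$ with $\eta<c\le\infty$.

\subsection{Laplacian Observations}
Let $f_0(x)=\frac12e^{-|x+m|}$ and $f_1(x)=\frac12e^{-|x-m|}$. The next lemma contains \cite[Lemma 4]{TJ}, which concerns the cells of optimal quantizers only.

\begin{lemma}\label{lem:lap}
In the Laplacian model, every interval has a threshold split that satisfies \eqref{eq:split}.
\end{lemma}
\begin{proof}
See Appendix \ref{app:lap}.
\end{proof}

\subsection{Gaussian Observations}
Let $f_0$ and $f_1$ be the normal densities with means $-m$ and $m$ and unit variance. Then $f_1(x)/f_0(x)=e^{2mx}$, and \eqref{eq:eta} reads
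\begin{equation}\label{eq:xL}
\eta=\frac1{2m}\ln\frac{P_1(I)}{P_0(I)}\,.
\end{equation}
This is the threshold called $x_{\mathrm L}$ in \cite[Section IV-B]{TJ}, and the following statement is the conjecture made there.

\begin{lemma}\label{lem:gauss}
In the Gaussian model, every interval of positive length satisfies \eqref{eq:split} when it is split at the threshold \eqref{eq:xL}.
\end{lemma}
\begin{proof}
See Appendix \ref{app:gauss}.
\end{proof}

Both models have a monotone likelihood ratio. By Lemma \ref{lem:mono} they have optimal quantizers with interval cells, and by Lemmas \ref{lem:lap} and \ref{lem:gauss} these cells are splittable. Theorem \ref{th:main} thus gives an unconditional result.

\begin{theorem}\label{th:models}
For a known signal in Laplacian or Gaussian noise, at any signal-to-noise ratio, $\mathcal B^\star_r$ is concave in $r$. For all $N$ and $R$, a balanced allocation with optimal quantizers maximizes the Bhattacharyya distance at the FC over all rate allocations and all sensor rules.
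\end{theorem}

\section{Discussion}\label{sec:disc}
Inequality \eqref{eq:sum} is equivalent to $b_{r+1}^2\le b_rb_\infty$, so each added bit closes at least half of the remaining gap to $\mathcal B_\infty$. Since $\mathcal B^\star_0=0$, both models satisfy
\[
\mathcal B^\star_r\ge(1-2^{-r})\,\mathcal B_\infty\qquad\text{for all }r\in\mathbb N\,.
\]

The proof of Lemma \ref{lem:gauss} uses only that $\ln(f_1/f_0)$ is affine and that $g(x+u)/g(x)$ is nonincreasing in $x$ for $u\ge0$. The second property holds whenever $g$ is log-concave, and the class of such models is closed under reflection. Theorem \ref{th:models} therefore extends to any two members of an exponential family $e^{tx}w(x)/Z(t)$ with $w$ positive and log-concave on $\mathbb R$.

\section{Conclusion}\label{sec:conc}
We have given a short proof of the rate balancing theorem of Tarighati and Jald\'en, together with a test for its hypothesis that examines one side of a threshold at a time. The test replaces their Laplacian case analysis by one identity, and it proves their Gaussian conjecture. As in \cite{TJ}, optimality refers to the Bhattacharyya distance. The corresponding questions for the Chernoff information and for the exact error probability are not addressed here.

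\appendices

\section{Proof of Lemma \ref{lem:mono}}\label{app:mono}
Let $A_i$ be the cells of positive measure of any rate $r$ quantizer, and put $s_i\triangleq\sqrt{P_1(A_i)/P_0(A_i)}$. Let $I_i$ be the set of $x$ for which $i$ is the least index minimizing $s_if_0(x)+f_1(x)/s_i$. This set is defined by linear inequalities in the monotone function $f_1/f_0$, so it is an interval, possibly empty. Moreover,
\begin{align*}
2\sum_i b(A_i)&=\sum_i\int_{A_i}(s_if_0+f_1/s_i)\,dx\\
&\ge\sum_i\int_{I_i}(s_if_0+f_1/s_i)\,dx\ge2\sum_i b(I_i)\,.
\end{align*}
Thus $b_r$ is the infimum over interval quantizers. It is attained because the coefficient is continuous on the compact set of thresholds $-\infty\le t_1\le\cdots\le t_{2^r-1}\le\infty$.

\section{Proof of Lemma \ref{lem:lap}}\label{app:lap}
If $f_1/f_0$ is constant on $I$, then $b=\nu$ on all subsets of $I$, and \eqref{eq:split} is an equality. Otherwise the average $P_1(I)/P_0(I)$ of $f_1/f_0$ lies strictly between its extreme values $e^{\pm2m}$, so \eqref{eq:eta} forces $|\eta|<m$.

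For $J=(\eta,c)$ put
\[
d\triangleq\min\{c,m\}-\eta>0\,,\quad\theta\triangleq1-e^{-\max\{c-m,\,0\}}\ge0\,.
\]
On $[-m,m]$ the functions $f_0$, $f_1$ and $g$ are proportional to $e^{-x}$, $e^{x}$ and $1$, and beyond $m$ all three are proportional to $e^{-x}$. Hence $\nu(J)/g(\eta)=d+\theta$, while
\begin{align*}
p&\triangleq P_0(J)/f_0(\eta)=1-e^{-d}+\theta e^{-d}\,,\\
q&\triangleq P_1(J)/f_1(\eta)=e^{d}-1+\theta e^{d}\,.
\end{align*}
Inequality \eqref{eq:hazard} states that $\frac12(d+\theta)(p+q)\ge pq$. We have $p+q=2\sinh d+2\theta\cosh d$ and $pq=2\cosh d-2+2\theta\sinh d+\theta^2$. With $\phi(d)\triangleq d\sinh d-2\cosh d+2$, this gives
\[
\tfrac12(d+\theta)(p+q)-pq=\phi(d)+\theta\phi'(d)+\theta^2(\cosh d-1)\,.
\]
All three terms are nonnegative, because $\phi(0)=\phi'(0)=0$ and $\phi''(d)=d\sinh d\ge0$. Lemma \ref{lem:test} completes the proof.

\section{Proof of Lemma \ref{lem:gauss}}\label{app:gauss}
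Here $g$ is proportional to $e^{-x^2/2}$, with $f_0=e^{-mx}g$ and $f_1=e^{mx}g$. For $J=(\eta,c)$ put
\[
M(t)\triangleq\int_J e^{t(x-\eta)}g(x)\,dx\,,\qquad G(x)\triangleq\int_x^c g(y)\,dy\,.
\]
Inequality \eqref{eq:hazard} states that $1/M(-m)+1/M(m)\ge2/M(0)$, or equivalently that
\[
D\triangleq M(m)\big[M(0)-M(-m)\big]-M(-m)\big[M(m)-M(0)\big]
\]
is nonnegative. By Fubini's theorem, $M(t)-M(0)=t\int_Je^{t(x-\eta)}G(x)\,dx$. Let $K(x,y)\triangleq g(x)G(y)-G(x)g(y)$. Since $K$ is antisymmetric, we may symmetrize as in the usual proof of Chebyshev's integral inequality:
\begin{align*}
D&=m\iint_{J\times J}e^{m(x-y)}K(x,y)\,dx\,dy\\
&=2m\iint_{\eta<y<x<c}\sinh\!\big(m(x-y)\big)K(x,y)\,dx\,dy\,.
\end{align*}
The ratio
\[
\frac{G(x)}{g(x)}=\int_0^{c-x}\frac{g(x+u)}{g(x)}\,du=\int_0^{c-x}e^{-xu-u^2/2}\,du
\]
decreases in $x$, so $K(x,y)\ge0$ for $x>y$. Hence $D\ge0$, and Lemma \ref{lem:test} completes the proof.

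\begin{thebibliography}{12}

\bibitem{Varsh96}
P.~K. Varshney, \emph{Distributed Detection and Data Fusion}. New York: Springer, 1996.

\bibitem{Cham03}
J.-F. Chamberland and V.~V. Veeravalli, ``Decentralized detection in sensor networks,'' \emph{IEEE Trans. Signal Process.}, vol.~51, no.~2, pp. 407--416, 2003.

\bibitem{Alla15}
A.~Tarighati and J.~Jald\'en, ``Rate allocation for decentralized detection in wireless sensor networks,'' in \emph{Proc. IEEE SPAWC}, 2015, pp. 341--345.

\bibitem{TJ}
A.~Tarighati and J.~Jald\'en, ``Optimality of rate balancing in wireless sensor networks,'' \emph{IEEE Trans. Signal Process.}, vol.~64, 2016. Numbering follows arXiv:1510.02415.

\bibitem{Kai67}
T.~Kailath, ``The divergence and Bhattacharyya distance measures in signal selection,'' \emph{IEEE Trans. Commun. Technol.}, vol.~15, no.~1, pp. 52--60, 1967.

\bibitem{Poor77}
H.~V. Poor and J.~B. Thomas, ``Applications of Ali--Silvey distance measures in the design of generalized quantizers for binary decision systems,'' \emph{IEEE Trans. Commun.}, vol.~25, no.~9, pp. 893--900, 1977.

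\bibitem{Fox66}
B.~Fox, ``Discrete optimization via marginal analysis,'' \emph{Management Sci.}, vol.~13, no.~3, pp. 210--216, 1966.

\bibitem{Tsi93}
J.~N. Tsitsiklis, ``Extremal properties of likelihood-ratio quantizers,'' \emph{IEEE Trans. Commun.}, vol.~41, no.~4, pp. 550--558, 1993.

\bibitem{Chou91}
P.~A. Chou, ``Optimal partitioning for classification and regression trees,'' \emph{IEEE Trans. Pattern Anal. Mach. Intell.}, vol.~13, no.~4, pp. 340--354, 1991.

\bibitem{Bur92}
D.~Burshtein, V.~Della~Pietra, D.~Kanevsky, and A.~N\'adas, ``Minimum impurity partitions,'' \emph{Ann. Statist.}, vol.~20, no.~3, pp. 1637--1646, 1992.

\bibitem{Sam53}
M.~R. Sampford, ``Some inequalities on Mill's ratio and related functions,'' \emph{Ann. Math. Statist.}, vol.~24, no.~1, pp. 130--132, 1953.

\bibitem{KL}
B.~Klartag and J.~Lehec, ``Poisson processes and a log-concave Bernstein theorem,'' arXiv:1802.04176, 2018.

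\end{thebibliography}
\end{document}
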